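\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\agents}{\mathcal{N}}
\newcommand{\items}{\mathcal{M}}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\EMMS}{\mathsf{EMMS}}
\newcommand{\LPT}{\mathsf{LPT}}

\title{A Short Proof of the Maximin-Share Guarantee With Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible goods are divided, an agent may benefit from what the others
receive. Ghodsi, Saleh and Seddighin measure fairness in this situation by the
\emph{extended-maximin-share} ($\EMMS$). Their main theorem says that, under
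network externalities, $\alpha$-self-reliant agents can always be given an
$\alpha/2$-$\EMMS$ allocation.

We give a one-page, self-contained proof of this theorem. First, we bound $\EMMS$
from above by handing out the bundles of a partition partly greedily and partly at
random. Next, we deduce that the standard $1/2$-approximation algorithm for the
ordinary maximin-share already returns an $\alpha/2$-$\EMMS$ allocation. This also
raises their polynomial-time guarantee from $\alpha/4$ to $\alpha/2$, with an
algorithm that needs no knowledge of the externalities.
\end{abstract}

\section{Introduction}

Suppose that $n$ neighbors divide $m$ tools among themselves. Each tool gets a
single owner, but the owner's friends will be able to use it from time to time. To
judge whether he was treated fairly, a participant must then look at the whole
allocation, and not only at his own bundle.

Without such side effects, a standard benchmark is the \emph{maximin-share}
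($\MMS$) of Budish~\cite{budish}: the largest value $t$ for which the agent can
split the items into $n$ bundles that are each worth at least $t$ to him. It is not
always possible to give everyone his full maximin-share, but a constant fraction is
always attainable~\cite{pw}.

Ghodsi, Saleh and Seddighin~\cite{gss} carry this benchmark over to agents with
positive externalities. In their \emph{network externalities} model, the utility of
an agent is a weighted average of his values for all $n$ bundles, and he is
\emph{$\alpha$-self-reliant} if his own bundle has weight at least $\alpha$. His
\emph{extended-maximin-share} ($\EMMS$) is the utility he can secure when he forms
the bundles and an adversary hands them out. They prove that $\alpha$-self-reliant
agents can all receive an $\alpha/2$ fraction of this share
simultaneously~\cite[Theorem~5.1]{gss}.

The ratio $\EMMS/\MMS$ is unbounded even for weak externalities~\cite{gss}, so one
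might expect this theorem to require new machinery. The present paper makes two
points. \textbf{First}, no new algorithm is needed: an elementary $\MMS$ algorithm
works as it stands. \textbf{Second}, a single inequality accounts for the
externalities in its analysis.

\subsection{Our Results and Techniques}

The proof in~\cite{gss} analyzes the \emph{Bundle Claiming} algorithm. It begins
with an optimal partition for each agent, brought into a normal form. Each waiting
agent has a changing expectation level, together with a map from the satisfied
agents to the bundles of his partition. This map has to obey upper and lower bounds,
and a swapping procedure repairs it when they fail. A case analysis over the history
of the run shows that the repair is possible, and a further exchange argument turns
the invariant into a bound on the externalities.

Our proof of the same theorem (Theorem~\ref{main}) uses none of these ingredients.
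The idea is the following. Suppose that some agents have left with one item each,
and that $r$ agents and a set $R$ of items remain. We show in Lemma~\ref{key} that,
\emph{whichever} agents and items were removed,
\[
\EMMS_i \;\le\; (\text{utility that $i$ draws from the removed items})
\;+\; V_i(R)/r ,
\]
where $V_i$ is the valuation of agent $i$. A remaining agent has already collected
the first term in full. So it is enough to give him a bundle worth half of the
second term, and the algorithm of Amanatidis, Markakis, Nikzad and
Saberi~\cite[Section~3]{amns} does exactly that. The algorithm and its guarantee
(Claim~\ref{half}) are theirs, and we include the few lines of proof. Our
contribution is Lemma~\ref{key} and the observation that nothing more is required.

\subsubsection*{Additional Results}

The algorithm runs in polynomial time, whereas the polynomial-time guarantee
in~\cite[Corollary~5.3]{gss} is $\alpha/4$. It never reads the weights, so its output
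is fair for all networks at once. Changing one threshold improves $\alpha/2$ to
$\alpha n/(2n-1)$ (Corollary~\ref{better}). Lemma~\ref{key} also gives a short proof
of the other theorem of~\cite{gss}, on approximating the value of $\EMMS$
(Theorem~\ref{lpt}). The last two results are proved in the appendix and are not
used for the main theorem.

\subsection{Related Work}

For the ordinary maximin-share, Procaccia and Wang~\cite{pw} obtain the factor
$2/3$, and Ghodsi et al.~\cite{ghssy} obtain $3/4$. Garg and Taki~\cite{gt} simplify
the latter result, and Huang and Zhou~\cite{hz} reach $7/9$. A basic tool in this
area is that deleting one agent and one item does not decrease the maximin-share of
the other agents; see Bouveret and Lema\^itre~\cite{bl} and Amanatidis et
al.~\cite{amns}. In the notation above it gives $\MMS_i\le V_i(R)/r$, which is the
case of Lemma~\ref{key} without externalities. The truncated proportional share of
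Babaioff, Ezra and Feige~\cite{bef} is a closely related upper bound on $\MMS_i$, and
we borrow the ratio $n/(2n-1)$ from their work.

Br\^anzei, Procaccia and Zhang~\cite{bpz} study externalities for a divisible
resource. For indivisible items, the work closest to ours is~\cite{gss}, later
published as~\cite{ssg19,ssg21}; our comparisons and statement numbers refer to the
arXiv version. Two steps in the proof of Lemma~\ref{key} have precedents there.
Averaging over allocations is used to show $\EMMS_i\le V_i(\items)/n$ for the set
$\items$ of all items~\cite[Lemma~3.1]{gss}, and large items are sent to the least
influential agents in the proof of~\cite[Theorem~4.2]{gss}. We combine these steps so
that they apply to arbitrary items and an arbitrary partition. Among later works,
Aziz et al.~\cite{assw} develop and compare fairness notions with externalities, and
Connor et al.~\cite{cdns} determine asymptotically how many items must be discarded
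to eliminate envy. We are not aware of an earlier simplification of the
$\alpha/2$-$\EMMS$ theorem.

\section{Model}

We work in the setting of~\cite{gss}, with agents $\agents=\{1,\dots,n\}$ and a set
$\items$ of $m$ indivisible items. A \emph{partition}
$P=\langle P_1,\dots,P_n\rangle$ splits $\items$ into $n$ bundles, some of which may
be empty. An \emph{allocation} $A=\langle A_1,\dots,A_n\rangle$ is a partition in
which $A_j$ belongs to agent $j$.

\subsection{Modeling the Externalities}

Agent $i$ has a non-negative additive valuation $V_i$, and we write $V_i(b)$ for
$V_i(\{b\})$. The influence of agent $j$ on agent $i$ is a weight $w_{j,i}\ge 0$,
where $\sum_j w_{j,i}=1$ for every $i$. An allocation $A$ gives agent $i$ the utility
\[
U_i(A)=\sum_{j\in\agents} w_{j,i}\,V_i(A_j).
\]
In other words, each item contributes its value times the weight of its holder.

\begin{definition}
An agent $i$ with $w_{i,i}\ge\alpha$ is called \emph{$\alpha$-self-reliant}.
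\end{definition}

\subsection{Fairness Criteria}

For a partition $P$, let $\Omega_P$ consist of the allocations that hand out the
bundles of $P$, one per agent.

\begin{definition}
The \emph{extended-maximin-share} of agent $i$ is
\[
\EMMS_i=\max_{P}\ \min_{A\in\Omega_P} U_i(A).
\]
An allocation $A$ is \emph{$\rho$-$\EMMS$} if $U_i(A)\ge\rho\cdot\EMMS_i$ for all $i$.
\end{definition}

\section{Bounding \texorpdfstring{$\EMMS$}{EMMS}}

This section proves the inequality on which the paper rests. To bound $\EMMS_i$ from
above, we play the adversary: given any partition, we hand out its bundles in a way
that is poor for agent $i$.

\begin{lemma}\label{key}
Let $S$ be a set of $h<n$ agents, and let $b_j$, for $j\in S$, be distinct items. Put
$R=\items\setminus\{b_j : j\in S\}$ and $r=n-h$. Then every agent $i$ satisfies
\begin{equation}\label{eq:key}
\EMMS_i\;\le\;\sum_{j\in S} w_{j,i}\,V_i(b_j)\;+\;\mu\,V_i(R),
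\end{equation}
where $\mu\le 1/r$ is the average of the $r$ largest weights among
$w_{1,i},\dots,w_{n,i}$.
\end{lemma}

\begin{proof}
Write $w_j$ for $w_{j,i}$, and renumber the agents so that $w_1\le\dots\le w_n$. Thus
$\mu=(w_{h+1}+\dots+w_n)/r\le 1/r$. Let $s_1<\dots<s_h$ be the members of $S$, and
note that $s_k\ge k$.

Take any partition $P$. List its bundles beginning with those that contain
$b_{s_1},\dots,b_{s_h}$, in this order and skipping repetitions, so that
$b_{s_k}\in P_1\cup\dots\cup P_k$ for every $k\le h$. Give $P_k$ to agent $k$ for
$k\le h$, and give the other $r$ bundles to the other $r$ agents by a uniformly random
bijection. Now consider the weight of the holder of each item.
\begin{itemize}
\item The item $b_{s_k}$ goes to one of the agents $1,\dots,k$, so its holder has
weight at most $w_k\le w_{s_k}$.
\item An item of $R$ either goes to one of the agents $1,\dots,h$, whose weights are
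at most $\mu$, or to a uniformly random agent among $h+1,\dots,n$, whose expected
weight is $\mu$.
\end{itemize}
Summing over the items, the expected utility of agent $i$ is at most the right-hand
side of~\eqref{eq:key}. Hence some allocation in $\Omega_P$ gives him at most this
much. Since $P$ was arbitrary, the lemma follows.
\end{proof}

As a side remark, the lemma also lets us approximate the value of $\EMMS_i$. The
\emph{$\LPT$ partition} of agent $i$ is built by going through the items in
non-increasing order of $V_i$ and adding each to a bundle of currently least
value~\cite{graham}. The appendix derives the following result from Lemma~\ref{key}.

\begin{theorem}[{\cite[Theorem~4.2]{gss}}]\label{lpt}
The $\LPT$ partition $L$ of agent $i$ satisfies
$\min_{A\in\Omega_L}U_i(A)\ge\EMMS_i/2$.
\end{theorem}

\section{\texorpdfstring{$\alpha$-$\EMMS$}{alpha-EMMS} Allocation Problem}

We now turn to the main theorem. Its existence statement
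is~\cite[Theorem~5.1]{gss}.

\begin{theorem}\label{main}
If all agents are $\alpha$-self-reliant, then an $\alpha/2$-$\EMMS$ allocation exists.
Moreover, one can be computed in polynomial time from $V_1,\dots,V_n$ alone.
\end{theorem}

We first recall the algorithm, and then combine its guarantee with Lemma~\ref{key}.

\subsection{The Allocation Algorithm}

The following is Algorithm~2 of~\cite{amns}, except that the last agent is always
kept for the second phase, so that no item is left over. Initially all agents are
active. At any moment, $r$ is the number of active agents and $R$ is the set of
unallocated items.

\begin{description}
\item[Phase 1.] While $r\ge2$ and some active agent $i$ and item $b\in R$ satisfy
$V_i(b)\ge V_i(R)/(2r)$, set $A_i=\{b\}$ and make $i$ inactive.
\item[Phase 2.] The active agents take turns in a fixed cyclic order, each picking an
unallocated item that he values most, until no item remains.
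\end{description}

We say that an agent \emph{starts} just before he gets his item in Phase~1 or, if he
gets none there, at the beginning of Phase~2.

\begin{claim}[\cite{amns}]\label{half}
If $R$ and $r$ are taken at the moment when agent $i$ starts, then his final bundle
satisfies $V_i(A_i)\ge V_i(R)/(2r)$.
\end{claim}

\begin{proof}
This is immediate if $i$ is served in Phase~1, and also if $r=1$, since then $A_i=R$.
Otherwise, Phase~1 stopped with every item of $R$ worth less than $V_i(R)/(2r)$ to
$i$. Cut the sequence of picks in Phase~2 just before each pick of $i$. The initial
piece, which may be empty, has fewer than $r$ items, so it is worth at most
$V_i(R)/2$. Every other piece has at most $r$ items and begins with a pick of $i$,
which he values at least as much as any item in that piece. Therefore
$V_i(R)\le V_i(R)/2+r\,V_i(A_i)$.
\end{proof}

\subsection{Accounting for the Externalities}

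\begin{proof}[Proof of Theorem~\ref{main}]
The algorithm reads only the valuations and clearly runs in polynomial time. Let $A$
be its output. Fix an agent $i$, and take $R$ and $r$ at the moment when he starts.
The set $S$ of agents inactive at that moment has size $n-r$ and does not contain
$i$. Each $j\in S$ holds a single item $b_j$, and $R$ consists of all the other items.
With $E=\sum_{j\in S}w_{j,i}V_i(b_j)$, we get
\begin{align*}
U_i(A)&\ge E+w_{i,i}\,V_i(A_i)\\
&\ge E+\frac{\alpha}{2}\cdot\frac{V_i(R)}{r} &&\text{(Claim~\ref{half})}\\
&\ge \frac{\alpha}{2}\left(E+\frac{V_i(R)}{r}\right) &&(\alpha\le 1)\\
&\ge \frac{\alpha}{2}\,\EMMS_i &&\text{(Lemma~\ref{key}).}\qedhere
\end{align*}
\end{proof}

The argument for agent $i$ uses only his own self-reliance. So, whatever the weights
are, every agent $i$ obtains at least $(w_{i,i}/2)\,\EMMS_i$. A slightly higher
threshold in Phase~1 gives a slightly better factor.

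\begin{corollary}\label{better}
If all agents are $\alpha$-self-reliant, then an $\frac{\alpha n}{2n-1}$-$\EMMS$
allocation can be computed in polynomial time from $V_1,\dots,V_n$ alone.
\end{corollary}

\appendix
\section{Missing Proofs}

\begin{proof}[Proof of Theorem~\ref{lpt}]
Let $\ell$ be the least value of a bundle of $L$. A bundle with two or more items is
worth at most $2\ell$. Indeed, just before its last item arrived it was a least
valuable bundle, hence worth at most $\ell$, and it already contained an item at
least as valuable as the last one. So the bundles worth more than $2\ell$ are
singletons, and their number $h$ is less than $n$.

By the rearrangement inequality, $U_i$ is minimized over $\Omega_L$ by an allocation
$A$ that gives more valuable bundles to agents of smaller weight. In $A$, the $h$
singletons above go to a set $S$ of $h$ agents of smallest weight. Let $b_j$ be the
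item of $j\in S$, put $E=\sum_{j\in S}w_{j,i}V_i(b_j)$, and take $R$, $r$ and $\mu$ as
in Lemma~\ref{key}. The $r$ agents outside $S$ have total weight $r\mu$, and each holds
a bundle of value between $\ell$ and $2\ell$. Thus $U_i(A)\ge E+r\mu\ell$ and
$V_i(R)\le 2r\ell$. Lemma~\ref{key} now gives
$\EMMS_i\le E+2r\mu\ell\le 2\,U_i(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{better}]
Use the threshold $V_i(R)/(2r-1)$ in Phase~1. With $R$ and $r$ taken when agent $i$
starts, we claim that $V_i(A_i)\ge V_i(R)/(2r-1)$. Again this is immediate if $i$ is
served in Phase~1 or if $r=1$. Otherwise, the initial piece in the proof of
Claim~\ref{half} has at most $r-1$ items, each below the threshold. Hence
\[
V_i(R)\le\frac{r-1}{2r-1}\,V_i(R)+r\,V_i(A_i),
\]
which proves the claim. Since $r\le n$, we have $\frac{r}{2r-1}\ge\frac{n}{2n-1}$, and
so $V_i(A_i)\ge\frac{n}{2n-1}\cdot\frac{V_i(R)}{r}$. The inequalities in the proof of
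Theorem~\ref{main} therefore hold with $\frac{\alpha n}{2n-1}\le1$ in place of
$\frac{\alpha}{2}$.
\end{proof}

\end{document}
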